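\documentclass[a4paper,12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,esint}

\newtheorem{qst}{Question}
\newtheorem{dfn}[qst]{Definition}
\newtheorem{thrm}[qst]{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\head}[1]{\medskip\noindent\textit{#1. ---}}
\newcommand{\cqfd}{\hfill$\square$\medskip}

\title{\large A LIOUVILLE THEOREM FOR EXTREMAL K\"AHLER METRICS ON $\C^n\times Y$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y$ be any compact K\"ahler manifold. We prove that a constant scalar curvature, or extremal, K\"ahler metric on $\C^n\times Y$ which is quasi-isometric to a product metric, and differs from it by a potential, is itself the product of a flat metric and a constant scalar curvature, or extremal, metric on $Y$. No symmetry is assumed, and $Y$ may carry holomorphic vector fields. Such a statement was known when $Y$ is Calabi--Yau. As an application, we identify the limits of uniformly controlled extremal metrics in the adiabatic classes of a holomorphic submersion.
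\end{abstract}

\section*{Introduction}

A Ricci-flat K\"ahler metric on $\C^n$ which is quasi-isometric to the Euclidean metric $\omega_E$ has constant coefficients; this is a theorem of D.~Riebesehl and F.~Schulz \cite{rs}. H.-J.~Hein \cite{hei} proved that on $\C^n\times Y$, with $Y$ a compact Calabi--Yau manifold, a Ricci-flat K\"ahler metric quasi-isometric to a product is a product up to an automorphism. C.~Li, J.~Li and X.~Zhang \cite{llz} gave a second proof. This Liouville theorem describes collapsing Calabi--Yau metrics at the scale of the fibres, and it underlies their higher order regularity theory \cite{ht}.

Constant scalar curvature metrics collapse along fibrations as well, and so do Calabi's \textit{extremal} metrics, those whose scalar curvature has holomorphic gradient. Examples come from the adiabatic constructions of J.~Fine \cite{fin} and of R.~Dervan and L.~Sektnan \cite{ds}. There the fibres need not be Calabi--Yau, and one is led to the following problem.

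\begin{qst}\label{qst}
Does the Liouville theorem on $\C^n\times Y$ hold for the constant scalar curvature equation, or for the extremal equation, when $Y$ is an arbitrary compact K\"ahler manifold?
\end{qst}

These are equations on a potential. We fix a compact connected K\"ahler manifold $(Y,\omega_Y)$ of dimension $m$, set $M=\C^n\times Y$ and $\omega_M=\omega_E+\omega_Y$, and work in the following class.

\begin{dfn}
A K\"ahler metric $\omega$ on $M$ is \emph{of product type} if $\omega=\omega_M+dd^c\varphi$ for some smooth function $\varphi$, and $\Lambda^{-1}\omega_M\leq\omega\leq\Lambda\omega_M$ for some constant $\Lambda$.
\end{dfn}

Nothing is asked of the growth of $\varphi$, nor of the derivatives of $\omega$. Our main result answers Question \ref{qst} in all dimensions.

\begin{thrm}\label{thm_main}
Let $\omega$ be a metric of product type on $\C^n\times Y$ with constant scalar curvature (resp.\ extremal). Then $\omega=P+\omega_Y'$, where $P$ is a K\"ahler form with constant coefficients on $\C^n$, and $\omega_Y'\in[\omega_Y]$ has constant scalar curvature (resp.\ is extremal).
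\end{thrm}

The existence of a canonical metric in $[\omega_Y]$ is part of the conclusion. In the collapsing situation this gives:

\begin{thrm}\label{thm_coll}
Let $p:(X,\omega_X)\to(B,\omega_B)$ be a holomorphic submersion with connected fibres between compact K\"ahler manifolds, with $\dim B=n$, and set $\hat\omega_k=\omega_X+kp^*\omega_B$. Assume that, along a sequence $k\to\infty$, there are constant scalar curvature (resp.\ extremal) metrics $\omega_k\in[\hat\omega_k]$ with $\Lambda^{-1}\hat\omega_k\leq\omega_k\leq\Lambda\hat\omega_k$. If $p(x_k)\to b$, then a subsequence of $(X,\omega_k,x_k)$ converges smoothly to the product of flat $\C^n$ and a constant scalar curvature (resp.\ extremal) metric on $p^{-1}(b)$, in the class induced by $\omega_X$. In particular, every fibre carries such a metric.
\end{thrm}

Both hypotheses of Theorem \ref{thm_main} are needed. The Taub--NUT metric on $\C^2$ \cite{leb} shows this for the quasi-isometry. As for the potential, let $\gamma\neq0$ be a holomorphic 1-form on a compact hyperbolic curve $(\Sigma,\omega_\Sigma)$. Then $i(dz+\gamma)\wedge\overline{(dz+\gamma)}+\omega_\Sigma$ has constant scalar curvature and is quasi-isometric to a product, but it splits only locally. We do not decide whether a local splitting always holds in the absence of a potential. If $b_1(Y)=0$, then $H^1(M,\Oo_M)=0$, and a potential exists automatically once $\omega_Y$ is taken in the class of $\omega|_Y$.

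Liouville theorems for constant scalar curvature metrics are known over Ricci-flat backgrounds. J.~Klemmensen \cite{kle} treats Calabi--Yau cones; see also \cite{ben} for asymptotically conical Calabi--Yau manifolds. Over such a background, the logarithm of the volume ratio of a scalar-flat metric is harmonic, and the problem reduces to a Monge--Amp\`ere equation. When $c_1(Y)\neq0$ this reduction is lost, even if $Y$ is K\"ahler--Einstein, and we know of no earlier result on Question \ref{qst} in that case. For products of compact polarised manifolds, the splitting of extremal metrics is due to V.~Apostolov and H.~Huang \cite{ah}.

Our starting point is H.~Auvray's splitting theorem for circle-invariant metrics on (hyperbolic punctured disc)$\times Y$ \cite[Part 1]{auv}. His idea is that the complex structure of the model provides functions in the kernel of the Lichnerowicz operator $\mathcal D^*\mathcal D$. These can be shown to lie in the kernel of $\mathcal D$ in spite of the non-compactness, because the boundary terms are bounded integrals over $Y$ which can be evaluated on limits at infinity. We apply this to the coordinates $\bar z^j$ of $\C^n$, and meet two new difficulties. First, bounded boundary terms only give $\int_{B_R\times Y}|\mathcal D\bar z^j|^2\leq CR^{2n-2}$; we need to see that they are in fact \textit{quadratic} in the deviation from a product. Second, $\mathcal D\bar z^j$ does not control the drift of the fibre metrics along the automorphism group of $Y$. We control this drift with an almost subharmonic function on $\C^n$.

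\head{Organisation of the article} The scalar curvature is constant in Parts \ref{sec_local} to \ref{sec_split}. Part \ref{sec_local} contains the local estimates. In Part \ref{sec_ibp} we carry out the integration by parts (Proposition \ref{prop_ibp}) and prove the drift inequality (Proposition \ref{prop_drift}). Part \ref{sec_split} combines them at large scales and concludes. Part \ref{sec_ext} deals with extremal metrics and with Theorem \ref{thm_coll}.

\section{Constant scalar curvature metrics of product type: local estimates}\label{sec_local}

\head{Set-up} We write $dd^c=i\partial\bar\partial$. The metric $\omega$ has coefficients $g$, Laplacian $\Delta=\tr_\omega dd^c$, Ricci form $\varrho$ and scalar curvature $S=\tr_\omega\varrho$. \textit{Until Part \ref{sec_ext}, $\omega$ is of product type and $S$ is constant.}

We set $e^\omega=\sum_p\omega^p/p!$ and often omit wedge signs. The integral of an inhomogeneous form is that of its top degree part. Integration along the fibres of $\pi:M\to\C^n$ is denoted by $\pi_*$; it commutes with $\partial$ and $\bar\partial$. After rescaling, $\int_Ye^{\omega_Y}=1$. Hermitian $n\times n$ matrices are identified with $(1,1)$-forms on $\C^n$. The indices $j,k$ refer to $\C^n$, the indices $\alpha,\beta$ to $Y$, and $\kappa,\lambda,\mu$ to $M$. Finally, $B_R$ is the ball of radius $R$ about $0\in\C^n$, and $\fint$ denotes an average.

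All the derivatives of $\omega$ are bounded with respect to $\omega_M$. Indeed, in a coordinate ball $\log\det g$ is bounded and has Laplacian $-S$, so it satisfies a uniform H\"older estimate \cite[Cor.~9.24]{gt}. A solution of the complex Monge--Amp\`ere equation with bounded Laplacian and positive H\"older right-hand side satisfies an interior $C^{2,\alpha}$ estimate \cite{wan}. Schauder theory, applied to the two equations in turn, gives the higher bounds.

Let $\omega_z$ be the restriction of $\omega$ to $\{z\}\times Y$. It has coefficients $h_{\alpha\bar\beta}$, Ricci form $\varrho_z$, Laplacian $\Delta_Y$ and $(1,0)$-gradient $\nabla_Y$. Given a \textit{base point} $o\in\C^n$, we can write
\begin{equation}\label{eq_dec}
\omega=\omega_o+\varpi+dd^c\psi,\qquad\int_Y\psi(z,\cdot)\,e^{\omega_o}=0,
\end{equation}
with $\varpi$ a closed $(1,1)$-form on $\C^n$. This is where the potential is used. One has $\varpi_{j\bar k}=\int_Yg_{j\bar k}\,e^{\omega_o}$, so $\varpi$ is quasi-isometric to $\omega_E$. The function $\psi(z,\cdot)$ is obtained from $\tr_{\omega_o}(\omega_z-\omega_o)$ by the Green operator of $\omega_o$. Hence $\psi$ and all its derivatives are bounded on $M$. We shall move $o$ several times; \textit{all constants are independent of $o$}.

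\head{Two error functions} Let $V_j=\partial_j+a_j$ be the lift of $\partial_j$ orthogonal to the fibres. By \eqref{eq_dec}, $a_j=-\nabla_Y\psi_j$. Set
\[
A_{j\bar k}=g(V_j,\overline{V_k})=g_{j\bar k}-h(a_j,\overline{a_k}),\qquad\ell=\log\det A,\qquad\hat A(z)=A(z,y_0),
\]
where $y_0\in Y$ is fixed. Then $\det g=\det A\,\det h$, and the inverse of $A$ is $A^{j\bar k}=\langle dz^j,dz^k\rangle_\omega$. In particular $\Lambda^{-1}\leq A\leq\Lambda$. A constant matrix with these bounds is called \textit{admissible}.

Let $T^j=\nabla dz^j$. This is a symmetric $(2,0)$-tensor, the conjugate of $\mathcal D\bar z^j$. We define two bounded functions on $\C^n$:
\[
\tau(z)=\Big(\sum_j\int_{(z+B_1)\times Y}|T^j|^2e^\omega\Big)^{1/2},\qquad
\sigma(z)=\tau(z)+\Big(\sum_j\int_Y|a_j|^2e^{\omega_z}\Big)^{1/2}.
\]
Our aim is to prove that $\sigma\equiv0$. If $f\geq0$ is a function on $\C^n$, we write $X=\Oo(f)$ when, for every $r$, the $C^r(Y)$ norm of $X(z,\cdot)$ is at most $C_rf(z)$.

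\begin{lem}\label{lem_loc}
\emph{(i)} The partial derivatives of $A$ of positive order, in all the variables, are $\Oo(\tau)$. So are $\bar\partial_Ya_j$ and $\partial_{\bar k}a_j$. In particular $A-\hat A$ and $d\hat A$ are $\Oo(\tau)$.

\emph{(ii)} The quantities $a_j$, $\psi_j$, $\partial_j\omega_z$, $\varpi-\hat A$ and $dd^c\psi-dd^c_Y\psi$ are $\Oo(\sigma)$.
\end{lem}

\head{Proof} (i) Let $T=T^j$. Since the curvature has type $(1,1)$, one has $\nabla_\kappa T_{\lambda\mu}=\nabla_\lambda T_{\kappa\mu}$. The Ricci and Bianchi identities give
\begin{equation}\label{eq_lich}
\nabla^\lambda\nabla^\mu T_{\lambda\mu}=\nabla^\lambda\big(\varrho_\lambda^{\ \mu}\,\partial_\mu z^j\big)=(\nabla^\mu S)\,\partial_\mu z^j=0,
\end{equation}
which is the Lichnerowicz equation for $\bar z^j$. So $T$ lies in the kernel of the second order operator
\[
Q:T\longmapsto\big(\nabla(\nabla_\kappa T_{\lambda\mu}-\nabla_\lambda T_{\kappa\mu}),\ \nabla^\lambda\nabla^\mu T_{\lambda\mu}\big)
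\]
on symmetric $(2,0)$-tensors. The symbol of $Q$ is injective. Indeed, at a real covector with $(1,0)$-part $\zeta\neq0$, the vanishing of the first component forces $T=c\,\zeta\otimes\zeta$, and that of the second then forces $c=0$. Interior estimates for the elliptic system $Q^*QT=0$ show that all the derivatives of $T$ are $\Oo(\tau)$.

Now $dA^{j\bar k}$ is linear in the tensors $T$ and $\overline T$. So is $\bar\partial a_j=\bar\partial V_j$, because $V_j=A_{j\bar k}\nabla^{1,0}\bar z^k$. This proves (i).

(ii) Elliptic estimates for $\bar\partial_Y$ give $a_j=\Oo(\sigma)$. Since $\psi_{j\bar\beta}=-h_{\alpha\bar\beta}a_j^\alpha$ and $\psi_j$ has mean zero, they also give $\psi_j=\Oo(\sigma)$, whence $\partial_j\omega_z=\Oo(\sigma)$. Next, $g_{j\bar k}=\hat A_{j\bar k}+\Oo(\sigma)$. The same holds for its fibre mean $\varpi_{j\bar k}$, and so $\psi_{j\bar k}=g_{j\bar k}-\varpi_{j\bar k}=\Oo(\sigma)$. \cqfd

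\head{The scalar curvature of the fibres} The next computation is a form of G.~Schumacher's formula for the curvature of a relative canonical bundle \cite{sch}. It is important that every error term contains a factor $\tau$.

\begin{lem}
One has
\begin{align}
\nabla_YA_{j\bar k}&=-\partial_{\bar k}a_j+\Oo(\tau\sigma),\label{eq_gradA}\\
S(\omega_z)-S&=2\Delta_Y\ell+A^{j\bar k}\ell_{j\bar k}+\Oo(\tau\sigma).\label{eq_scal}
\end{align}
In particular, $S(\omega_z)-S=\Oo(\tau)$.
\end{lem}

\head{Proof} Apply $\partial_{\bar\beta}$ to $V_j^\mu g_{\mu\bar k}=A_{j\bar k}$, apply $\partial_{\bar k}$ to $V_j^\mu g_{\mu\bar\beta}=0$, and subtract. As $\omega$ is closed,
\[
\partial_{\bar\beta}A_{j\bar k}=(\partial_{\bar\beta}a_j^\alpha)\,g_{\alpha\bar k}-(\partial_{\bar k}a_j^\alpha)\,h_{\alpha\bar\beta}.
\]
This is \eqref{eq_gradA}, since $g_{\alpha\bar k}=\Oo(\sigma)$.

Locally, let $f=\log\det h$, so that $\varrho=-dd^c(\ell+f)$. The vertical trace of $\varrho$ is $S(\omega_z)-\Delta_Y\ell$. For the horizontal trace, note that $\dv_Ya_j=-\Delta_Y\psi_j=-\partial_jf$, that is, $V_j\cdot f=-\partial_\alpha a_j^\alpha$. Therefore
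\begin{align*}
\partial\bar\partial f(V_j,\overline{V_k})&=\overline{V_k}\cdot(V_j\cdot f)-(\overline{V_k}\cdot a_j^\alpha)f_\alpha\\
&=-\dv_Y(\overline{V_k}\cdot a_j)+\partial_\alpha\overline{a_k^\beta}\;\partial_{\bar\beta}a_j^\alpha
=\Delta_YA_{j\bar k}+\Oo(\tau\sigma),
\end{align*}
by \eqref{eq_gradA}. Moreover $\partial\bar\partial\ell(V_j,\overline{V_k})=\ell_{j\bar k}+\Oo(\tau\sigma)$, and $A^{j\bar k}\Delta_YA_{j\bar k}=\Delta_Y\ell+\Oo(\tau^2)$. Adding the two traces gives \eqref{eq_scal}. \cqfd

\section{Integration by parts, and the drift of the fibres}\label{sec_ibp}

For $R\geq1$ we set
\[
\T(R)=R^2\fint_{B_R}\tau^2,\qquad\E(R)=R^2\fint_{B_R}\sigma^2 .
\]
In this part we show that both are bounded.

\subsection{The boundary terms}

For $t\in[0,1]$ let $\omega^{(t)}=\omega_o+\varpi+t\,dd^c\psi$, with restriction $\omega^{(t)}_z$ to the fibres, and let $F=\log(\omega_z^m/\omega_o^m)$. The boundary terms are carried by the following \textit{bounded} inhomogeneous form on $\C^n$:
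\begin{equation}\label{eq_K}
\K=\pi_*\Big[(\ell+F)e^\omega+\psi\int_0^1(S-\varrho_o)\,e^{\omega^{(t)}}dt\Big].
\end{equation}

\begin{prop}\label{prop_ibp}
For every $\eta\in C^\infty_c(\C^n)$ and every constant Hermitian matrix $P$,
\begin{align}
0&=\int_{\C^n}dd^c\eta\wedge\K,\label{eq_I0}\\
\int_M\eta\,P_{j\bar k}\langle T^j,T^k\rangle\,e^\omega&=\int_{\C^n}dd^c\eta\wedge\Big(\pi_*\big[(\tr_\omega P)e^\omega\big]-P\wedge\K\Big).\label{eq_I1}
\end{align}
Consequently $\T$ is bounded, and $\inf\tau=0$.
\end{prop}

\head{Proof} We have $\varrho=\varrho_o-dd^c(\ell+F)$ and $e^\omega-e^{\omega_o+\varpi}=dd^c\psi\wedge\int_0^1e^{\omega^{(t)}}dt$. Hence, with $\bar S=\int_Y\varrho_oe^{\omega_o}$,
\begin{equation}\label{eq_trans}
\pi_*\big[(\varrho-S)e^\omega\big]=(\bar S-S)\,e^\varpi-dd^c\K.
\end{equation}
The top degree part of the left-hand side vanishes, by the definition of $S$. Pair \eqref{eq_trans} with $\chi(z/R)$, for a fixed cut-off function $\chi\geq0$. This gives $|\bar S-S|R^{2n}\leq CR^{2n-2}$. So $S=\bar S$, and \eqref{eq_I0} follows.

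The Bochner formula for the holomorphic functions $z^j$ reads
\[
\Delta\tr_\omega P=P_{j\bar k}\langle T^j,T^k\rangle+\langle\varrho,P\rangle_\omega .
\]
In top degree, $\varrho\,P\,e^\omega=\big(S\tr_\omega P-\langle\varrho,P\rangle_\omega\big)e^\omega$, that is, $\langle\varrho,P\rangle_\omega e^\omega=P(S-\varrho)e^\omega$. Multiply the Bochner formula by $\eta\,e^\omega$, integrate, and use \eqref{eq_trans}: this is \eqref{eq_I1}.

With $P=\omega_E$ and $\eta=\chi(z/R)$, the right-hand side of \eqref{eq_I1} is at most $CR^{2n-2}$. By Fubini's theorem, $\T$ is bounded. \cqfd

\subsection{An almost subharmonic function}

Call a $z$-dependent tensor on $Y$ \textit{negligible} if it can be written as
\[
\sum_{p=1}^{2n}\partial_pX_p+\Oo(\tau\sigma),\qquad X_p\text{ smooth},\quad X_p=\Oo(\tau),
\]
where the $\partial_p$ are the real coordinate derivatives of $\C^n$. Negligible tensors are preserved by continuous linear operators on smooth tensors on $Y$ that do not depend on $z$. By the Leibniz rule, they are also preserved by products with $\Oo(1)$ tensors whose first derivatives in $z$ are $\Oo(\sigma)$. Examples of the latter are $A^{-1}$, $\psi$ and $\omega_z$.

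The next lemma relies on projecting \eqref{eq_scal} onto the holomorphic vector fields of $Y$. In adiabatic expansions, the same projection produces the optimal symplectic connection equation of \cite{ds}.

\begin{lem}\label{lem_H}
The vector field $H=\nabla_Y\ell$ is negligible.
\end{lem}

\head{Proof} By \eqref{eq_gradA}, $H=-A^{j\bar k}\partial_{\bar k}a_j+\Oo(\tau\sigma)$. By Lemma \ref{lem_loc},
\[
\bar\partial_YH=-A^{j\bar k}\partial_{\bar k}(\bar\partial_Ya_j)+\Oo(\tau\sigma)
\]
is therefore negligible. Let $(\xi_b)$ be a basis of $H^0(Y,T^{1,0}Y)$. Hodge theory for the fixed metric $\omega_Y$ gives $H=\sum_bc_b(z)\xi_b+H'$, where $H'$ is the image of $\bar\partial_YH$ by a fixed operator. So $H'$ is negligible, and it remains to treat the functions $c_b$.

Let $\xi$ be one of the $\xi_b$. Write $\mathcal L_\xi\omega_o=dd^c_Y\theta_o$, with $\theta_o$ complex valued, and set $\theta=\theta_o+\xi\cdot\psi$. Then $\mathcal L_\xi\omega_z=dd^c_Y\theta$, so that $\int_Y(\xi\cdot f)e^{\omega_z}=-\int_Y\theta\,\Delta_Yf\,e^{\omega_z}$ for every function $f$. Up to sign,
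\begin{equation}\label{eq_fut}
\int_Y\theta\,\big(S(\omega_z)-S\big)e^{\omega_z}
\end{equation}
is thus the Futaki invariant of $\xi$, which does not depend on $z$ \cite{fut,cal}. It is $\Oo(\tau)$ and $\inf\tau=0$, so it vanishes. By \eqref{eq_scal},
\[
\int_Yh(\xi,\overline H)\,e^{\omega_z}=-\int_Y\theta\,\Delta_Y\ell\,e^{\omega_z}=\frac12\int_Y\theta A^{j\bar k}\,\partial_{\bar k}\ell_j\,e^{\omega_z}+\Oo(\tau\sigma).
\]
This is negligible, as $\ell_j=\Oo(\tau)$. The Gram matrix of the $\xi_b$ in $L^2(\omega_z)$ has a bounded inverse, whose derivatives are $\Oo(\sigma)$. Hence the $c_b$ are negligible. \cqfd

We measure the distance from $\omega_z$ to $\omega_o$ in two ways. One is $\dist(z)=\|\omega_z-\omega_o\|_{L^2(Y,\omega_Y)}$. The other is Aubin's functional $I-J$, whose convexity properties go back to \cite{che}:
\[
\J(z)=\int_0^1t\int_Yi\partial_Y\psi\wedge\bar\partial_Y\psi\;e^{\omega_z^{(t)}}dt .
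\]
It is comparable to $\|d_Y\psi\|^2_{L^2(Y)}$. Hence $0\leq\J\leq C\dist^2\leq C'$.

\begin{prop}\label{prop_drift}
For admissible $P$, set $\Delta_P=P^{j\bar k}\partial_j\partial_{\bar k}$. There is a smooth vector field $b$ on $\C^n$ such that
\begin{equation}\label{eq_drift}
\Delta_P\J\geq c\,\sigma^2-C\tau^2+\dv b,\qquad|b|\leq C\big(\tau\sqrt\J+\sigma|\hat A-P|\big),
\end{equation}
with $c>0$ and $C$ independent of $P$ and $o$. Consequently $\E$ is bounded.
\end{prop}

\head{Proof} Let $q=\tr_{\omega_z}\omega_o-m=-\Delta_Y\psi$. The first variation of $I-J$ is
\[
\J_j=\int_Y\psi_j\,q\,e^{\omega_z}=\int_Y\psi_j(\omega_o-m)e^{\omega_z},
\]
which is $\Oo(\sigma)$. Differentiate again and integrate by parts on $Y$. With $h_o$ the metric of $\omega_o$, we get
\begin{align*}
\J_{j\bar k}&=\int_Y\psi_{j\bar k}\,q\,e^{\omega_z}-\int_Yi\partial_Y\psi_{\bar k}\wedge\bar\partial_Y\psi_j\,(\omega_o-m)e^{\omega_z}\\
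&=\int_Y\Big[\big(\psi_{j\bar k}-h(a_j,\overline{a_k})\big)q+h_o(a_j,\overline{a_k})\Big]e^{\omega_z}\\
&=\int_Y\Big[(\nabla_YA_{j\bar k})\cdot\psi+h_o(a_j,\overline{a_k})\Big]e^{\omega_z}.
\end{align*}
The last line uses $\psi_{j\bar k}-h(a_j,\overline{a_k})=A_{j\bar k}-\varpi_{j\bar k}$. Since $\hat A^{j\bar k}\nabla_YA_{j\bar k}=H+\Oo(\tau^2)$, it follows that
\[
\hat A^{j\bar k}\J_{j\bar k}\geq c\,\sigma^2-C\tau^2+\operatorname{Re}\int_Y(H\cdot\psi)\,e^{\omega_z}.
\]
Write $H=\sum\partial_pX_p+\Oo(\tau\sigma)$ by Lemma \ref{lem_H}. The last integral is then $\sum\partial_pb_p+\Oo(\tau\sigma)$, where $b_p=\int_Y(X_p\cdot\psi)e^{\omega_z}$ satisfies $|b_p|\leq C\tau\sqrt\J$. Furthermore,
\[
(P^{j\bar k}-\hat A^{j\bar k})\J_{j\bar k}=\partial_{\bar k}\big((P^{j\bar k}-\hat A^{j\bar k})\J_j\big)+\Oo(\tau\sigma).
\]
Absorbing the terms $\Oo(\tau\sigma)$ by Young's inequality gives \eqref{eq_drift}.

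Now test \eqref{eq_drift} against $\eta^2$, with $\eta=\chi(z/R)$. As $\J$ and $\T$ are bounded and $|b|\leq C\sigma$, we find $\int\eta^2\sigma^2\leq CR^{2n-2}+C\int\eta|d\eta|\sigma$. Hence $\E$ is bounded. \cqfd

\section{The splitting in the constant scalar curvature case}\label{sec_split}

\subsection{Decay in the flat directions}

\head{Expansion of the boundary terms} Let
\[
\M(z)=\int_YF\,e^{\omega_z}+\int_0^1\!\!\int_Y\psi\,(S-\varrho_o)\,e^{\omega_z^{(t)}}dt .
\]
By the Chen--Tian formula \cite{che}, this is the Mabuchi energy of $\omega_z$ relative to $\omega_o$. Thus $\M_j=\int_Y\psi_j\,(S-S(\omega_z))e^{\omega_z}$, and
\begin{equation}\label{eq_dM}
|d\M|\leq C\tau\sigma .
\end{equation}
By Lemma \ref{lem_loc}, $e^{\omega^{(t)}}=e^{\omega_z^{(t)}}e^\varpi+\Oo(\sigma)$. Since $F$ and $\psi$ have $L^2(Y)$ norms at most $C\dist$, we get
\begin{equation}\label{eq_Kexp}
\K=\pi_*(\ell e^\omega)+\M\,e^\varpi+\Oo(\dist\,\sigma).
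\end{equation}

Apply the Poincar\'e inequality on $B_R$ to the Hilbert space valued map $z\mapsto\omega_z$. It yields a base point $o\in B_R$ such that
\begin{equation}\label{eq_adapt}
\fint_{B_R}\dist^2\leq C\E(R).
\end{equation}
We say that such an $o$ is \textit{adapted} to $B_R$. The next lemma shows that the linear part of the boundary term in \eqref{eq_I1} is cancelled by \eqref{eq_I0}.

\begin{lem}\label{lem_cacc}
Let $R\geq4$, let $P$ be admissible, and set
\[
u(z)=\int_Y\tr_P(A-P)\,e^{\omega_z},\qquad D=\fint_{B_R}|\hat A-P|^2+\frac{\E(R)}R .
\]
Then
\begin{equation}\label{eq_cacc}
\T(R/4)\leq CD,\qquad\text{and}\qquad\Big|\fint_{B_R}u\,\Delta_P\eta\Big|\leq CD\sup|\nabla^2\eta|
\end{equation}
for all $\eta\in C_c^\infty(B_R)$.
\end{lem}

\head{Proof} Take $o$ adapted to $B_R$. Let $\M_0$ be the mean of $\M$ on $B_R$, and set
\[
\varepsilon=|\hat A-P|^2+\sigma^2+\dist\,\sigma+|\M-\M_0| .
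\]
By \eqref{eq_adapt}, \eqref{eq_dM} and the $L^1$ Poincar\'e inequality, $\fint_{B_R}\varepsilon\leq CD$.

Let $w=\tr_P(A-P)$. Taylor's formula gives
\[
\ell=\log\det P+w+\Oo(\varepsilon),\qquad\tr_\omega P=n-w+\Oo(\varepsilon).
\]
Both $w$ and $\varpi-P$ are $\Oo(|\hat A-P|+\sigma)$, so $\pi_*(we^\omega)=u\,e^P+\Oo(\varepsilon)$. The forms $\pi_*e^\omega$ and $e^\varpi$ are closed. Hence, by \eqref{eq_Kexp} and modulo closed forms,
\[
\K\equiv u\,e^P+\Oo(\varepsilon),\qquad\pi_*\big[(\tr_\omega P)e^\omega\big]\equiv-u\,e^P+\Oo(\varepsilon).
\]
Closed forms do not contribute to \eqref{eq_I0} or \eqref{eq_I1}. So \eqref{eq_I0} gives the second estimate.

In \eqref{eq_I1}, the terms involving $u$ add up to a constant multiple of $\int u\,\Delta_P\eta$, which has just been bounded. Choose $\eta\geq0$ equal to $1$ on $B_{R/2}$, with $|\nabla^2\eta|\leq CR^{-2}$. The first estimate follows. \cqfd

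\head{Limits at infinity} The end of the following proof is the mean value argument of \cite{llz}.

\begin{lem}\label{lem_small}
$\T(R)$ tends to $0$ as $R\to\infty$.
\end{lem}

\head{Proof} Fix $o=0$ and let $R_i\to\infty$. By Lemma \ref{lem_cacc} and the boundedness of $\E$, it is enough to show that a subsequence of $\hat A(R_i\,\cdot)$ converges in $L^2_{\rm loc}$ to a constant matrix.

Since $\T$ is bounded, a subsequence converges in $L^2_{\rm loc}$ to some $A_\infty\in W^{1,2}_{\rm loc}$, with $\Lambda^{-1}\leq A_\infty\leq\Lambda$. Since $\E$ is bounded, $\sigma(R_i\,\cdot)\to0$ in $L^2_{\rm loc}$. So $A_\infty$ is also the limit of the $\varpi(R_i\,\cdot)$, and $A_\infty$ and its powers are closed forms. By \eqref{eq_dM}, we may assume that $\M(R_i\,\cdot)$ converges in $L^1_{\rm loc}$ to a constant $\M_\infty$. By \eqref{eq_Kexp}, $\K(R_i\,\cdot)$ then converges to $(\ell_\infty+\M_\infty)e^{A_\infty}$, where $\ell_\infty=\log\det A_\infty$.

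For $f\in W^{1,2}_{\rm loc}$, define $Lf$ by $\langle Lf,\eta\rangle=\int f\,dd^c\eta\wedge A_\infty^{n-1}$. As $A_\infty^{n-1}$ is closed, $L$ is a uniformly elliptic operator in divergence form. Passing to the limit in \eqref{eq_I0} gives $L\ell_\infty=0$. By Moser's Harnack inequality, the bounded function $\ell_\infty$ is constant.

Passing to the limit in \eqref{eq_I1} now gives $Lf_P\geq0$ for every $P\geq0$, where $f_P=\tr_{A_\infty}P$. Apply the weak Harnack inequality \cite[Thm.~8.18]{gt} to $\sup f_P-f_P$. It shows that $\fint_{B_R}|f_P-\sup f_P|\to0$ as $R\to\infty$. Nonnegative matrices span the Hermitian ones, so there is a constant matrix $G$ such that
\[
\fint_{B_R}|A_\infty^{-1}-G|\to0,\qquad A_\infty^{-1}\leq G\quad\text{a.e.}
\]
The first property gives $\det G=e^{-\ell_\infty}=\det A_\infty^{-1}$. The second then forces $A_\infty^{-1}=G$. \cqfd

\head{A rate of decay} We now linearise, following the compactness method for large scale regularity \cite{al}. Set $\E^*(r)=\sup_{R\geq r}\E(R)$, which is finite.

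\begin{prop}\label{prop_decay}
There are a radius $R_0$ and an admissible matrix $P_\infty$ such that, for all $r\geq R_0$,
\begin{equation}\label{eq_decay}
\T(r)+\fint_{B_r}|\hat A-P_\infty|^2\leq Cr^{-1/2}\E^*(r).
\end{equation}
\end{prop}

\head{Proof} We claim that, if $\vartheta\in(0,\frac18)$ is small enough, then for all large $R$
\begin{equation}\label{eq_step}
\T(\vartheta R)\leq\tfrac12\T(R)+R^{-1/2}\E(R).
\end{equation}
Fix $\vartheta$, and assume that this fails along a sequence $R_i\to\infty$. Set $\epsilon_i^2=\T(R_i)$, which tends to $0$ by Lemma \ref{lem_small}. Since $\T(\vartheta R)\leq\vartheta^{2-2n}\T(R)$, we have
\begin{equation}\label{eq_fail}
\epsilon_i>0,\qquad\E(R_i)/R_i=o(\epsilon_i^2).
\end{equation}
Let $P_i$ be the mean of $\hat A$ on $B_{R_i}$, and let $W_i=\epsilon_i^{-1}\big(\hat A(R_i\,\cdot)-P_i\big)$. The $W_i$ are bounded in $W^{1,2}(B_1)$, by a constant independent of $\vartheta$. Along a subsequence, $P_i\to P$, and $W_i\to W$ in $L^2(B_1)$.

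By \eqref{eq_fail}, $\epsilon_i^{-1}\sigma(R_i\,\cdot)\to0$ in $L^2(B_1)$. This has two consequences. First, $W$ is also the limit of $\epsilon_i^{-1}(\varpi(R_i\,\cdot)-P_i)$, so it is closed. Second, if $u_i$ is the function of Lemma \ref{lem_cacc} attached to $P_i$, then $\epsilon_i^{-1}u_i(R_i\,\cdot)\to\tr_PW$. The corresponding quantity $D$ is at most $C\epsilon_i^2$, so the second estimate in \eqref{eq_cacc} yields $\Delta_P\tr_PW=0$.

For a closed $(1,1)$-form, $\Delta_PW=dd^c\tr_PW$. Hence $\Delta_P^2W=0$, and $|\nabla W|\leq C$ on $B_{1/2}$. Apply the first estimate in \eqref{eq_cacc} on $B_{4\vartheta R_i}$, with the mean of $\hat A$ on that ball as the admissible matrix. Together with \eqref{eq_fail}, it gives
\[
\T(\vartheta R_i)\leq\big(C\vartheta^2+o(1)\big)\epsilon_i^2,
\]
with $C$ independent of $\vartheta$. This is a contradiction when $C\vartheta^2<\frac12$, and \eqref{eq_step} is proved.

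Apply \eqref{eq_step} at the radii $\vartheta^{-1}r,\vartheta^{-2}r,\dots$. As $\T$ is bounded, we obtain $\T(r)\leq2r^{-1/2}\E^*(r)$ for large $r$. By the Poincar\'e inequality, the means of $\hat A$ on $B_r$ and on $B_{2r}$ then differ by at most $Cr^{-1/4}\E^*(r)^{1/2}$. They converge to some $P_\infty$, and summing over dyadic radii gives \eqref{eq_decay}. \cqfd

\subsection{A monotonicity formula}

The last step is modelled on the Liouville theorems for bounded harmonic maps \cite{hjw}, with $\J$ in the role of the squared distance.

\head{End of the proof of Theorem \ref{thm_main}, constant scalar curvature case} A linear change of coordinates on $\C^n$ preserves our hypotheses, up to changing $\Lambda$. We may therefore assume that $P_\infty=\omega_E$.

Let $\chi\geq0$ be a radial cut-off function, equal to $1$ on $B_1$ and supported in $B_2$. Let $\zeta(z)=\int_{|z|}^\infty s\chi(s)\,ds$. Then $\zeta\geq0$ is smooth, supported in $B_2$ and bounded below on $B_1$, and its Euclidean gradient is $-\chi(z)z$. The function
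\[
j(R)=R^{-2n}\int\chi(z/R)\,\J
\]
thus satisfies $Rj'(R)=4R^{2-2n}\int\zeta(z/R)\,\Delta_{\omega_E}\J$. By \eqref{eq_drift} and the Cauchy--Schwarz inequality,
\[
Rj'(R)\geq c\,\E(R)-C\T(2R)-C\sqrt{\T(2R)\,j(2R)}-C\Big(\E(2R)\fint_{B_{2R}}|\hat A-\omega_E|^2\Big)^{1/2}.
\]
Insert \eqref{eq_decay}. For all $R\geq r\geq R_0$ and every base point,
\begin{equation}\label{eq_mono}
Rj'(R)\geq c\,\E(R)-CR^{-1/4}\big(\E^*(r)+j(2R)\big).
\end{equation}

As $j$ is bounded, \eqref{eq_mono} shows that $\int_{R_0}^\infty\E(s)\frac{ds}s<\infty$. From the definition of $\E$,
\begin{equation}\label{eq_doub}
\E(R)\leq C\int_R^{2R}\E(s)\frac{ds}s .
\end{equation}
Hence $\E(R)\to0$ as $R\to\infty$.

Now let $L\geq r$, and take $o$ adapted to $B_{4L}$. By \eqref{eq_adapt}, $j\leq C\E(4L)$ on $[L,2L]$. Let $j^*=\max_{[r,2L]}j$. Integrating \eqref{eq_mono} gives, for $R\in[r,L]$,
\[
j(R)+c\int_R^L\E(s)\frac{ds}s\leq C\E(4L)+Cr^{-1/4}\big(\E^*(r)+j^*\big).
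\]
The constants do not depend on $L$ or $o$. For $r$ large, we can therefore absorb $j^*$, and we find
\[
\int_r^L\E(s)\frac{ds}s\leq C\E(4L)+Cr^{-1/4}\E^*(r).
\]
Let $L\to\infty$ and use \eqref{eq_doub}. This gives $\E^*(r)\leq Cr^{-1/4}\E^*(r)$, so $\E^*(r)=0$ for $r$ large.

Thus $\sigma\equiv0$. By Lemma \ref{lem_loc}, $\psi$ does not depend on $z$, and $\varpi=\hat A$ is constant. So $\omega=\hat A+\omega_o$, and $\omega_o$ has scalar curvature $S$. \cqfd

\section{The extremal case}\label{sec_ext}

\subsection{Extremal metrics of product type}

Let now $\omega$ be extremal and of product type, so that $K=\nabla^{1,0}S$ is holomorphic.

\begin{lem}\label{lem_K}
The function $S$ is bounded, and so are all the derivatives of $\omega$. The vector field $K$ is tangent to $Y$ and independent of $z$.
\end{lem}

\head{Proof} Norms and balls refer to $\omega_M$ in this proof. If $\eta$ is supported in a coordinate ball, then $\int\eta Se^\omega=-\int\log\det g\;dd^c\eta\,e^\omega$. Hence every ball of small radius $r$ contains a point where $|S|\leq Cr^{-2}$.

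Suppose that $|K|$, which is comparable to $|dS|$, is unbounded. Start from a point $x$ where it is large. Whenever the ball of radius $|K(x)|^{-1/4}$ about $x$ contains a point where $|K|>2|K(x)|$, move to that point. The successive radii are summable, so the process stops by completeness. We obtain points $x$ with $\lambda=|K(x)|$ arbitrarily large, and $|K|\leq2\lambda$ on the ball of radius $r=\lambda^{-1/4}$ about $x$.

By the Cauchy estimates, $|K|\geq\lambda/2$ on a concentric ball of radius $cr$. Following the gradient of $S$ from $x$, we find a point of this ball where $|S|\geq c'\lambda r$. Since $|dS|\leq C\lambda$, we have $|S|\geq c'\lambda r/2$ on a whole ball of radius $c''r$. Thus $\lambda r\leq Cr^{-2}$, that is, $\lambda^{3/4}\leq C\lambda^{1/2}$. This is absurd for large $\lambda$.

So $K$ is bounded, and so is $S$, by the first observation. The regularity argument of Part \ref{sec_local} then applies, because $i\bar\partial S=\iota_K\omega$ makes $S$ one derivative smoother than $\omega$.

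By Liouville's theorem, $K$ does not depend on $z$. Its component along $\C^n$ is holomorphic on $Y$, hence constant. This constant is zero, since a bounded function on a complete manifold satisfies $\inf|dS|=0$. \cqfd

\head{Proof of Theorem \ref{thm_main}, extremal case} The Killing field $\operatorname{Im}K$ preserves each $\omega_z$. Hence it preserves $\psi$, and $K\cdot\psi$ is real. Set
\[
S^{(t)}=S(o,\cdot)+t\,K\cdot\psi,\qquad\text{so that}\qquad\iota_K\omega^{(t)}=i\bar\partial S^{(t)} .
\]
The function $S-S^{(1)}$ is real and holomorphic, and it vanishes over $o$. So $S=S^{(1)}$.

Replace $S$ by $S^{(t)}$ under the integrals in $t$ which define $\K$ and $\M$. Apart from the regularity of $\omega$, the constancy of $S$ was used at four places, which we examine in turn.

\smallskip
\textit{1. Equation \eqref{eq_lich}.} Its right-hand side is $K\cdot z^j$, which vanishes by Lemma \ref{lem_K}.

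\smallskip
\textit{2. Formula \eqref{eq_trans}.} Contractions with vertical fields lie in the kernel of $\pi_*$. Apply this to $\iota_K(\psi e^{\omega^{(t)}})$ and to $\iota_{\bar K}(\bar\partial\psi\,e^{\omega^{(t)}})$:
\[
\pi_*\big(\psi\,\bar\partial S^{(t)}e^{\omega^{(t)}}\big)=0,\qquad
\pi_*\big(i\partial S^{(t)}\wedge\bar\partial\psi\,e^{\omega^{(t)}}\big)=\pi_*\big((K\cdot\psi)e^{\omega^{(t)}}\big).
\]
It follows that
\[
dd^c\pi_*\big(\psi S^{(t)}e^{\omega^{(t)}}\big)=\pi_*\big((S^{(t)}dd^c\psi+K\cdot\psi)e^{\omega^{(t)}}\big)=\frac d{dt}\pi_*\big(S^{(t)}e^{\omega^{(t)}}\big).
\]
So \eqref{eq_trans} holds, with the constant $\bar S-S$ replaced by $\bar S-\int_YS(o,\cdot)e^{\omega_o}$. This constant vanishes as before, for every $o$, and Proposition \ref{prop_ibp} follows.

\smallskip
\textit{3. The integral \eqref{eq_fut}.} It is the difference between $\int_Y\theta\,(S(\omega_z)-\bar S)e^{\omega_z}$, which is constant in $z$ as before, and the Futaki--Mabuchi pairing $\int_Y\theta\,(S-\bar S)e^{\omega_z}$ \cite{fm}. We check that the latter is constant too, even if $\xi$ has no zero. Let a dot denote a real derivative in $z$, and let $\xi'=\xi-\nabla_Y\theta$. We have $\dot\theta=\xi\cdot\dot\psi$, $\dot S=K\cdot\dot\psi$ and $\dv_Y\xi'=0$. Integrating by parts, the derivative of the pairing is
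\[
\int_Y(S-\bar S)\,(\xi'\cdot\dot\psi)\,e^{\omega_z}=-\int_Y\dot\psi\;h(\xi',\overline K)\,e^{\omega_z}.
\]
The $(0,1)$-form $\iota_{\xi'}\omega_z$ is closed, so it is the conjugate of a holomorphic form $\gamma$. The function $\gamma(K)$ is constant on $Y$, and vanishes at the critical points of $S(z,\cdot)$. Hence $h(\xi',\overline K)=0$. So \eqref{eq_fut} is again constant and $\Oo(\tau)$, and it vanishes.

\smallskip
\textit{4. Estimate \eqref{eq_dM}.} The function $\M$ is now the modified Mabuchi energy \cite{gua}. Its derivative is still $\int_Y\psi_j\,(S-S(\omega_z))e^{\omega_z}$.

\smallskip
The rest of the proof is unchanged. It gives $\omega=\hat A+\omega_o$, and $\omega_o$ is extremal because $\omega$ is. \cqfd

\subsection{Application to collapsing metrics}

\head{Proof of Theorem \ref{thm_coll}} Let $Y=p^{-1}(b)$ and $\omega_Y=\omega_X|_Y$. Choose holomorphic coordinates $w$ near $b$ in which $\omega_B(b)$ is Euclidean. Choose also a smooth trivialisation of $p$ near $b$ which is the identity on $Y$. In the coordinates $z=\sqrt k\,\big(w-w(p(x_k))\big)$, the complex structure of $X$ and the forms $\hat\omega_k$ converge smoothly on compact sets to the product structure of $M=\C^n\times Y$ and to $\omega_M$.

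The bounds in Lemma \ref{lem_K} use only the completeness of the background metric and uniform holomorphic charts for it. They therefore hold for $\omega_k$, uniformly in $k$. A subsequence converges smoothly on compact sets to a metric $\omega$ on $M$, quasi-isometric to $\omega_M$, which has constant scalar curvature (resp.\ is extremal).

It remains to find a potential. Write $\omega_k=\hat\omega_k+dd^c\varphi_k$, and let $\psi_k$ be $\varphi_k$ minus its fibrewise mean with respect to $\omega_X$. The fibrewise Laplacians of the $\psi_k$ are uniformly bounded, hence so are the $\psi_k$. We may assume that they converge weakly to some $\psi\in L^\infty(M)$.

Each form $\omega_k-\omega_X-dd^c\psi_k$ is the pull-back of a closed $(1,1)$-form on the base. In the limit, $\omega-\omega_Y-dd^c\psi$ is the pull-back of a closed real $(1,1)$-current on $\C^n$, and such a current is $dd^c$-exact. Hence $\omega-\omega_M=dd^c\varphi$ for a distribution $\varphi$, which is smooth by elliptic regularity. So $\omega$ is of product type, and Theorem \ref{thm_main} applies. \cqfd

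\end{document}
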